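\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\E}{\mathcal{E}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{The Majorization Gap for Spherical Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
McSwiggen and Novak showed that the positive spherical functions on a symmetric space of non-compact type are ordered pointwise according to the majorization order on their parameters. We determine by how much one such function exceeds another. More precisely, we give an elementary expression that bounds the logarithm of their ratio above and below, with constants independent of both parameters and of the point. The result holds for Heckman--Opdam hypergeometric functions with any root system and any positive multiplicities, and it extends to the case where the smaller parameter is complex. We deduce quantitative forms of the Helgason--Johnson theorem and of the majorization inequalities for Schur and Jack polynomials.
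\end{abstract}

\maketitle

\section{Introduction}

Let $\lambda$ and $\mu$ be partitions of the same integer, each with at most $N$ parts. One says that $\lambda$ \emph{majorizes} $\mu$ if $\lambda_1+\dots+\lambda_j\ge\mu_1+\dots+\mu_j$ for every $j$. By work of Cuttler, Greene and Skandera \cite{CGS} and of Sra \cite{Sra}, this happens exactly when $S_\lambda\ge S_\mu$ on the positive orthant, where $S_\lambda$ is the Schur polynomial in $N$ variables divided by its value at $(1,\dots,1)$.

McSwiggen and Novak \cite{MN} found the geometric statement behind this fact. Let $X=G/K$ be a symmetric space of non-compact type, with Cartan subspace $\mathfrak a$, Weyl group $W$ and Iwasawa projection $a:G=NAK\to\mathfrak a$. Its spherical functions are determined by their restrictions to $\exp\mathfrak a$, which we write as
\[
\phi_\zeta(x)=\int_K e^{\langle\zeta+\rho,\,a(ke^x)\rangle}\,dk,\qquad x\in\mathfrak a,\quad\zeta\in\mathfrak a_{\mathbb C}.
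\]
Here $\rho$ is half the sum of the positive restricted roots, counted with multiplicity. Write $\lambda\succeq\mu$ if $\mu$ belongs to the convex hull of $W\lambda$. In this parametrization, the main theorem of \cite{MN} reads as follows.

\begin{theorem}[McSwiggen--Novak]\label{thm:MN}
Two vectors $\lambda,\mu\in\mathfrak a$ satisfy $\lambda\succeq\mu$ if and only if $\phi_\lambda\ge\phi_\mu$ everywhere.
\end{theorem}

It was conjectured in \cite{MN} that the same is true for Heckman--Opdam hypergeometric functions. McSwiggen and Sahi proved the conjecture, first in type $A$ \cite{MS1} and then in general \cite{MS2}. Their general proof shows that these functions are Laplace transforms of positive measures. Langen \cite{La} has since identified the supports of the measures for positive multiplicities, from which one can read off the cases of equality.

These results give the sign of $\log(\phi_\lambda/\phi_\mu)$. In this paper we find its order of magnitude. To state a simple form of the answer, let $R$ be the set of indivisible positive roots, let $\epsilon$ be the sign character of $W$, and put
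\begin{equation}\label{eq:L}
L_\lambda(x)=\frac{\sum_{w\in W}\epsilon(w)\,e^{\langle w\lambda,x\rangle}}{\prod_{\gamma\in R}\langle\gamma,\lambda\rangle\langle\gamma,x\rangle},
\end{equation}
extended by continuity. Up to a constant this is Harish-Chandra's orbital integral.

\begin{theorem}\label{thm:intro}
There are constants $c,C>0$, depending only on $X$, such that for all $\lambda\succeq\mu$ and all $x\in\mathfrak a$,
\[
\left(\frac{L_\lambda(x)}{L_\mu(x)}\right)^{c}\le\frac{\phi_\lambda(x)}{\phi_\mu(x)}\le\left(\frac{L_\lambda(x)}{L_\mu(x)}\right)^{C}.
\]
If $X$ is irreducible, then moreover
\[
\frac{\phi_\lambda(x)}{\phi_\mu(x)}\ge\left(\frac{1+|\lambda|^2|x|^2}{1+|\mu|^2|x|^2}\right)^{c}.
\]
\end{theorem}

Our main result, Theorem \ref{thm:main}, replaces the alternating sums by an elementary expression with nonnegative terms. It applies to all positive multiplicities and allows $\mu$ to be complex. None of $\lambda,\mu,x$ is required to stay bounded or away from the walls, and $\lambda-\mu$ may be arbitrarily small.

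Earlier estimates concern the size of a single function. Schapira \cite{Sch} found it for each fixed real spectral parameter. Graczyk and Sawyer \cite{GS1,GS2} conjectured bounds that are uniform in the parameter, and proved them in type $A$ and in rank one. A bound of that kind, \eqref{eq:size}, arises along the way below. Such bounds determine $\log(\phi_\lambda/\phi_\mu)$ only up to an additive constant, so they give no information when the ratio is close to $1$. We instead estimate the Hessian of $\lambda\mapsto\log\phi_\lambda(x)$ from both sides.

The remaining sections are arranged as follows.

Section \ref{sec:hyp} recalls the hypergeometric functions, states the main theorem, and reduces it to an estimate for the Fourier transform of a probability measure (Proposition \ref{prop:fourier}).

Section \ref{sec:measures} proves that estimate. The key step is to show that the measure dominates a fixed multiple of a law generated by a Markov chain on a nested family of parabolic subgroups of $W$.

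Section \ref{sec:sym} specializes the result to the three types of symmetric space and to Jack polynomials.

\section{Hypergeometric functions}\label{sec:hyp}

\subsection{Background}

Let $\Phi$ be a crystallographic root system, possibly non-reduced, spanning a Euclidean space $V$ of dimension $r$. Let $W$ be its Weyl group, $\Phi^+$ a positive system, and $R\subset\Phi^+$ the set of indivisible positive roots. Let $\alpha_1,\dots,\alpha_r$ be the simple roots, $s_1,\dots,s_r$ the simple reflections, and $\omega_1,\dots,\omega_r$ the basis dual to the simple roots. For $y\in V$ we abbreviate
\[
y_\alpha=\langle\alpha,y\rangle,\qquad y_j=\langle\alpha_j,y\rangle .
\]
For dominant $\lambda$ and $\mu$, we have $\lambda\succeq\mu$ exactly when $\lambda-\mu$ is a nonnegative combination of simple roots.

Fix a $W$-invariant function $k:\Phi\to(0,\infty)$, with the convention that $k_{2\alpha}=0$ if $2\alpha\notin\Phi$. \emph{All constants, including those implicit in $\lesssim$, $\gtrsim$ and $\asymp$, are positive and depend only on $\Phi$ and $k$.} Set
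\[
\rho=\frac12\sum_{\alpha\in\Phi^+}k_\alpha\alpha,\qquad
\kappa_\alpha(u)=\frac{k_\alpha}{1-e^{-u}}+\frac{2k_{2\alpha}}{1-e^{-2u}}\quad(\alpha\in R).
\]

\begin{definition}
For $\zeta\in V_{\mathbb C}$, the \emph{Opdam--Cherednik kernel} $G_\zeta$ is the unique analytic function on $V$ such that $G_\zeta(0)=1$ and
\begin{equation}\label{eq:cherednik}
\partial_\xi G_\zeta(y)=\langle\zeta+\rho,\xi\rangle G_\zeta(y)+\sum_{\alpha\in R}\kappa_\alpha(y_\alpha)\,\xi_\alpha\big(G_\zeta(s_\alpha y)-G_\zeta(y)\big)
\end{equation}
for all $\xi\in V$ and all regular $y$. The \emph{hypergeometric function} is $F_\zeta(x)=|W|^{-1}\sum_{w\in W}G_\zeta(wx)$.
\end{definition}

The function $F_\zeta(x)$ is entire in $\zeta$ and $W$-invariant in each of $\zeta$ and $x$; see \cite{Op,HS}. We need two further results.

First, $G_0$ is positive, and Schapira \cite[Theorem 3.2]{Sch} proved that
\begin{equation}\label{eq:schapira}
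G_0(y)\asymp\exp\Big(-\frac12\sum_{\alpha\in\Phi^+}k_\alpha|y_\alpha|\Big)\prod_{\alpha\in R}\big(1+\max(y_\alpha,0)\big),\qquad y\in V.
\end{equation}

Second, by McSwiggen and Sahi \cite[Theorem 3.2]{MS2} (see also \cite[Theorem 2.9]{La}), for each $y\in V$ there is a probability measure $m_y$ on the convex hull of $Wy$ such that
\begin{equation}\label{eq:laplace}
G_\zeta(y)=G_0(y)\int e^{\langle\zeta,z\rangle}\,dm_y(z),\qquad\zeta\in V_{\mathbb C}.
\end{equation}

\subsection{The majorization gap}

\begin{definition}
For dominant $\nu,x\in V$, a root $\gamma\in R$ and any $\eta\in V$, put
\[
\ell_\gamma(\nu,x)=\frac{x_\gamma}{1+\nu_\gamma x_\gamma},\qquad
Q_{\nu,x}(\eta)=\sum_{\gamma\in R}\ell_\gamma(\nu,x)^2\,\eta_\gamma^2 .
\]
Let $\nu^{(j)}=\frac12(\nu+s_j\nu)$ be the projection of $\nu$ to the $j$th wall. It is again dominant. Put
\[
E_j(\nu,x)=\frac{\nu_j}{|\alpha_j|^2}\sum_{\gamma\in R}\langle\gamma,\alpha_j\rangle^2\,\ell_\gamma(\nu,x)\,\ell_\gamma(\nu^{(j)},x).
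\]
If $\lambda\succeq\mu$ are dominant and $\lambda-\mu=\sum_jc_j\alpha_j$, define
\[
\E(\lambda,\mu;x)=\sum_{j=1}^rc_j\int_0^1E_j\big((1-t)\mu+t\lambda,\,x\big)\,dt .
\]
\end{definition}

The integrands are nonnegative rational functions of $t$, and none of these quantities involves $k$. We can now state the main theorem. By $W$-invariance, the dominance assumptions lose no generality.

\begin{theorem}\label{thm:main}
Uniformly over all dominant $\lambda,\mu,x\in V$ with $\lambda\succeq\mu$, and over all $\eta\in V$,
\begin{align}
\log\frac{F_\lambda(x)}{F_\mu(x)}&\asymp\E(\lambda,\mu;x),\label{eq:main1}\\
1-\frac{|F_{\mu+i\eta}(x)|}{F_\lambda(x)}&\asymp\min\big\{1,\ \E(\lambda,\mu;x)+Q_{\mu,x}(\eta)\big\}.\label{eq:main2}
\end{align}
\end{theorem}

The whole theorem follows from its special case $\lambda=\mu$, which we prove in Section \ref{sec:measures}.

\begin{proposition}\label{prop:fourier}
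Uniformly over dominant $\lambda,x$ and all $\eta\in V$,
\[
1-\frac{|F_{\lambda+i\eta}(x)|}{F_\lambda(x)}\asymp\min\{1,Q_{\lambda,x}(\eta)\}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
All derivatives in this proof act on the spectral parameter. By \eqref{eq:laplace}, the function $\eta\mapsto F_{\nu+i\eta}(x)/F_\nu(x)$ is the characteristic function of a compactly supported probability measure. The covariance of this measure is the Hessian of $\log F_\nu(x)$. Replacing $\eta$ by $s\eta$ in Proposition \ref{prop:fourier} and letting $s\to0$ therefore gives
\begin{equation}\label{eq:hessian}
\partial_\eta^2\log F_\nu(x)\asymp Q_{\nu,x}(\eta)\qquad\text{for dominant }\nu,x.
\end{equation}

By $s_j$-invariance, $\partial_{\alpha_j}\log F$ vanishes at $\nu^{(j)}=\nu-\nu_j\alpha_j/|\alpha_j|^2$. The segment from $\nu^{(j)}$ to $\nu$ consists of dominant vectors, so
\begin{equation}\label{eq:gradient}
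\partial_{\alpha_j}\log F_\nu(x)\asymp\int_0^{\nu_j/|\alpha_j|^2}Q_{\nu-s\alpha_j,\,x}(\alpha_j)\,ds=E_j(\nu,x).
\end{equation}
The last equality is the identity $\int_0^T(A+Bs)^{-2}ds=T/\big(A(A+BT)\big)$, applied to each root. Since all $c_j$ are nonnegative, we may multiply \eqref{eq:gradient} by $c_j$, sum over $j$, and integrate along the segment from $\mu$ to $\lambda$. This proves \eqref{eq:main1}.

For $A,B\in[0,1]$ we have $1-AB\asymp(1-A)+(1-B)$. Take $A=F_\mu(x)/F_\lambda(x)$ and $B=|F_{\mu+i\eta}(x)|/F_\mu(x)$. Then $1-A\asymp\min\{1,\E(\lambda,\mu;x)\}$ by \eqref{eq:main1}, and Proposition \ref{prop:fourier} estimates $1-B$. This proves \eqref{eq:main2}.
\end{proof}

It is useful to put $Q$ in diagonal form. We regard subsets of $\{1,\dots,r\}$ as subdiagrams of the Dynkin diagram, and write $\supp\gamma$ for the set of $j$ such that $\alpha_j$ occurs in $\gamma$. Recall that $\supp\gamma$ is connected, and that the sum of the simple roots in any nonempty connected set belongs to $R$. With the convention $1/0=\infty$, define
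\begin{equation}\label{eq:d}
d_j=d_j(\lambda,x)=\max_{J\ni j,\ J\text{ connected}}\ \min\Big\{\max_{m\in J}x_m,\ \frac1{\max_{m\in J}\lambda_m}\Big\}.
\end{equation}

\begin{lemma}\label{lem:diagonal}
For dominant $\lambda$ and $x$, we have $Q_{\lambda,x}(\eta)\asymp\sum_jd_j^2\eta_j^2$.
\end{lemma}

\begin{proof}
The number $\ell_\gamma=\ell_\gamma(\lambda,x)$ is comparable to the minimum in \eqref{eq:d} for $J=\supp\gamma$. Hence $\ell_\gamma\lesssim d_j$ for $j\in\supp\gamma$, which gives the upper bound on $Q$.

Conversely, let $J$ attain the maximum in \eqref{eq:d}, and let $m\in J$ maximize $x_m$. Let $\gamma$ be the sum of the simple roots along the path from $m$ to $j$ in $J$. Then $\ell_\gamma\gtrsim d_j$. Also, $\gamma'=\gamma-\alpha_j$ is either zero or an element of $R$ with $\ell_{\gamma'}\gtrsim d_j$. Since $\eta_j=\eta_\gamma-\eta_{\gamma'}$, we get $d_j^2\eta_j^2\lesssim Q_{\lambda,x}(\eta)$.
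\end{proof}

\begin{corollary}\label{cor:powers}
For all $\lambda\succeq\mu$ and all $x$ in $V$,
\[
\log\frac{F_\lambda(x)}{F_\mu(x)}\asymp\log\frac{L_\lambda(x)}{L_\mu(x)} .
\]
If $\Phi$ is irreducible, then also
\[
\log\frac{F_\lambda(x)}{F_\mu(x)}\gtrsim\log\frac{1+|\lambda|^2|x|^2}{1+|\mu|^2|x|^2}.
\]
\end{corollary}

\begin{proof}
We may assume that $\lambda,\mu,x$ are dominant. Up to a positive factor independent of $\lambda$, the function \eqref{eq:L} is the hypergeometric function of the reduced system $R\cup-R$ with all multiplicities equal to $1$; see \cite[\S4]{MN}. As $\E$ depends only on $R$, the first claim follows by applying \eqref{eq:main1} twice.

If $\Phi$ is irreducible, we may take $J=\{1,\dots,r\}$ in \eqref{eq:d}. Lemma \ref{lem:diagonal} then gives $Q_{\nu',x}(\alpha_j)\gtrsim|x|^2/(1+|\nu|^2|x|^2)$ for dominant $\nu'$ with $|\nu'|\le|\nu|$. By \eqref{eq:gradient},
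\[
\partial_{\alpha_j}\log F_\nu(x)\gtrsim\partial_{\alpha_j}\log\big(1+|\nu|^2|x|^2\big),
\]
and we integrate from $\mu$ to $\lambda$ as before.
\end{proof}

\begin{example}\label{ex:A2}
Take $\Phi=A_2$, let $\lambda=\mu+s\alpha_2$ with $s>0$ and both vectors strictly dominant, and let $x=t\omega_1$. As $t\to\infty$,
\[
\E(\lambda,\mu;x)\longrightarrow\log\frac{\mu_1(\mu_1+\mu_2)}{\lambda_1(\lambda_1+\lambda_2)}\in(0,\infty).
\]
Thus $F_\lambda/F_\mu$ can remain bounded, and arbitrarily close to $1$, along an entire ray. In particular, the last bound of Corollary \ref{cor:powers} cannot be replaced by one that tends to infinity with $|x|$.
\end{example}

\section{Representing measures}\label{sec:measures}

In this section we prove Proposition \ref{prop:fourier}. Both sides of the estimate are continuous in $x$, so we fix a dominant $\lambda$ and a \emph{strictly} dominant $x$. By \eqref{eq:laplace}, the probability measure
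\begin{equation}\label{eq:sigma}
d\sigma(z)=\frac{e^{\langle\lambda,z\rangle}}{|W|\,F_\lambda(x)}\sum_{w\in W}G_0(wx)\,dm_{wx}(z)
\end{equation}
has characteristic function $\hat\sigma(\eta)=F_{\lambda+i\eta}(x)/F_\lambda(x)$. We will show that $\sigma$ is spread over a distance of order $d_j$ in the direction $\alpha_j$.

Several of our tools have precedents. R\"osler and de Jeu \cite{RdJ} studied the Dunkl kernel through ordinary differential equations along curves in a chamber. Schapira \cite[Proposition 3.1]{Sch} applied a maximum principle to the ratio $u_w$ used below. Expansions over sequences of reflections, and the smoothing produced by a prescribed sequence, were used by Langen \cite{La} to prove absolute continuity of $m_y$. Jiang, Jing, Liu and Wang \cite{JJLW} use a reflection Markov chain in the rational case. What we add is a path and a chain adapted to the scales of $\lambda$ and $x$, which make the estimates uniform.

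\subsection{A path in the Weyl chamber}

Call $y\mapsto s_jy$ a \emph{descending step} if $y_j>0$. Such a step subtracts a positive multiple of $\alpha_j$. It also increases by one the number of $\gamma\in R$ with $y_\gamma<0$, so at most $|R|$ descending steps can be made in succession. Every point in the orbit of a dominant vector can be reached from that vector by descending steps.

For $I\subset\{1,\dots,r\}$, let $\Phi_I$, $R_I$ and $W_I$ be the corresponding parabolic subsystem, indivisible positive roots and Weyl group. Let $G^I_\zeta$ be the kernel of $(\Phi_I,k)$, extended to $V$ by the factor $e^{\langle\zeta,\cdot\rangle}$ on the orthogonal complement of $\Phi_I$. Put
\[
\psi^I_\zeta(y)=G^I_\zeta(y)\prod_{\alpha\in\Phi_I^+}|2\sinh(y_\alpha/2)|^{k_\alpha},\qquad\psi^I=\psi_0^I .
\]
We omit the superscript when $I=\{1,\dots,r\}$. Since $\frac12\coth\frac u2=(1-e^{-u})^{-1}-\frac12$, equation \eqref{eq:cherednik} for $\Phi_I$ becomes
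\begin{equation}\label{eq:psi}
\partial_\xi\psi^I_\zeta(y)=\langle\zeta,\xi\rangle\psi^I_\zeta(y)+\sum_{\alpha\in R_I}\kappa_\alpha(y_\alpha)\,\xi_\alpha\,\psi^I_\zeta(s_\alpha y).
\end{equation}
Let $p_\alpha(u)=\min(1,|u|)^{k_\alpha+k_{2\alpha}}(1+\max(u,0))$. On $(0,\infty)$ this function is increasing and satisfies $p_\alpha(2u)\lesssim p_\alpha(u)$. Applying \eqref{eq:schapira} to $\Phi_I$ and to $\Phi$, we obtain for regular $y$
\begin{equation}\label{eq:P}
\psi^I(y)\asymp\prod_{\alpha\in R_I}p_\alpha(y_\alpha),\qquad
\frac{\psi(y)}{\psi^I(y)}\asymp P_I(y):=\prod_{\alpha\in R\setminus R_I}p_\alpha(y_\alpha).
\end{equation}
The function $P_I$ is $W_I$-invariant, because $W_I$ permutes $R\setminus R_I$.

For $t>0$, define
\[
x(t)=\sum_j\min(t,x_j)\,\omega_j,\qquad B(t)=\{j:x_j>t\},\qquad I(t)=\{j:t\lambda_j<1\}.
\]
The path $x(t)$ stays in the open chamber, and equals $x$ for $t\ge T:=\max_jx_j$. Its velocity is $\dot x(t)=\omega_{B(t)}$, where $\omega_B=\sum_{j\in B}\omega_j$. For a positive root $\gamma$,
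\begin{equation}\label{eq:speed}
\text{either}\quad\dot x(t)_\gamma=0,\qquad\text{or}\quad\dot x(t)_\gamma\asymp1\ \text{ and }\ x(t)_\gamma\asymp t .
\end{equation}

Let $t_1<\dots<t_n=T$ be those of the numbers $x_j$ and $1/\lambda_j$ that lie in $(0,T]$, and put $t_0=t_1/2$. We call the intervals $(t_0,t_1),\dots,(t_{n-1},t_n)$ \emph{phases}. There are at most $2r$ of them. The sets $B(t)$ and $I(t)$ are constant on each phase and decrease with $t$.

Given $w\in W$, write $y=wx(t)$ and $\dot y=w\dot x(t)$, and define
\[
b_{w,\alpha}(t)=\kappa_\alpha(y_\alpha)\,\dot y_\alpha\quad(\alpha\in R),\qquad
q^I_{w,\alpha}(t)=b_{w,\alpha}(t)\,\frac{\psi^I(s_\alpha y)}{\psi^I(y)}\quad(\alpha\in R_I).
\]
By \eqref{eq:psi},
\begin{equation}\label{eq:total}
\sum_{\alpha\in R_I}q^I_{w,\alpha}(t)=\frac d{dt}\log\psi^I(wx(t)).
\end{equation}

\begin{lemma}\label{lem:rates}
We have $b_{w,\alpha}\ge0$ and $0\le q^I_{w,\alpha}(t)\lesssim1/t$. If $m\in I$ and $\langle\alpha_m,w\dot x(t)\rangle>0$, then $q^I_{w,\alpha_m}(t)\gtrsim1/t$.
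\end{lemma}

\begin{proof}
If $\dot y_\alpha=0$, both quantities vanish. Otherwise $\dot y_\alpha/y_\alpha\asymp1/t$, by \eqref{eq:speed} applied to the positive root $\pm w^{-1}\alpha$. As $u\kappa_\alpha(u)>0$, it follows that $b_{w,\alpha}>0$. By \eqref{eq:P},
\[
t\,q^I_{w,\alpha}\asymp y_\alpha\kappa_\alpha(y_\alpha)\,\frac{H(s_\alpha y)}{H(y)},\qquad H(y)=\prod_{\beta\in R_I}\big(1+\max(y_\beta,0)\big).
\]
We bound the last ratio as in the proof of \cite[Theorem 3.2]{Sch}.

If $y_\alpha<0$, then $y_\alpha\kappa_\alpha(y_\alpha)\lesssim(1+|y_\alpha|)e^{-|y_\alpha|}$. Also $H(s_\alpha y)/H(y)\lesssim(1+|y_\alpha|)^{|R|}$, because $|s_\alpha y-y|\lesssim|y_\alpha|$. The product is bounded.

If $y_\alpha>0$, then $y_\alpha\kappa_\alpha(y_\alpha)\asymp1+y_\alpha$. Replacing $y$ by $s_\alpha y$ permutes the factors of $H$ with $s_\alpha\beta>0$. Every other $\beta$ has $\langle\beta,\alpha\rangle>0$, so its factor does not increase. The factor with $\beta=\alpha$ drops from $1+y_\alpha$ to $1$. Hence $H(s_\alpha y)/H(y)\le1/(1+y_\alpha)$, with equality when $\alpha$ is simple. This proves both remaining claims, since $\dot y_\alpha>0$ implies $y_\alpha>0$.
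\end{proof}

\subsection{An upper bound}

Define
\begin{equation}\label{eq:Pi}
\Pi(\lambda,x)=\prod_{\text{phases }(a,b)}\frac{P_I(x(a))}{P_I(x(b))}=\prod_{\gamma\in R}\frac{p_\gamma\big(x(\tau_\gamma)_\gamma\big)}{p_\gamma(x_\gamma)}.
\end{equation}
Here $I$ is the value of $I(t)$ on $(a,b)$, and $\tau_\gamma=1/\max_{j\in\supp\gamma}\lambda_j$, with $x(\infty)=x$. The two products agree by telescoping, because $\gamma\notin R_{I(t)}$ exactly when $t\ge\tau_\gamma$. Since $x(2\tau)_\gamma\le2x(\tau)_\gamma$, the second product shows that
\begin{equation}\label{eq:doubling}
\Pi(\lambda/2,x)\lesssim\Pi(\lambda,x).
\end{equation}

\begin{lemma}\label{lem:upper}
We have $F_\lambda(x)\lesssim G_0(x)\,e^{\langle\lambda,x\rangle}\,\Pi(\lambda,x)$.
\end{lemma}

\begin{proof}
Put $u_w(t)=e^{-\langle\lambda,x(t)\rangle}G_\lambda(wx(t))/G_0(wx(t))$. By \eqref{eq:laplace} we have $0<u_w\le1$. By \eqref{eq:psi},
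\begin{equation}\label{eq:system}
t\,u_w'=(\mathcal Au)_w-U_wu_w,
\end{equation}
where
\[
(\mathcal Au)_w=\sum_{\alpha\in R}t\,q_{w,\alpha}\,(u_{s_\alpha w}-u_w),\qquad U_w=t\langle\lambda,\dot x-w\dot x\rangle\ge0 .
\]
The coefficients of $\mathcal A$ are bounded by Lemma \ref{lem:rates}. The off-diagonal coefficients of \eqref{eq:system} are nonnegative, so the comparison principle applies. In particular $\max_wu_w$ is nonincreasing.

Since $G_0(wx)\lesssim G_0(x)$ by \eqref{eq:schapira}, it is enough to prove that for each phase $(a,b)$,
\begin{equation}\label{eq:phase}
\max_wu_w(b)\lesssim\frac{P_I(x(a))}{P_I(x(b))}\,\max_wu_w(a).
\end{equation}
Fix a phase, with its sets $I$ and $B$. Put $\varepsilon=a/t$ and
\[
\mathcal S=\{w\in W:\ \omega_B-w\omega_B\in\operatorname{span}\Phi_I\}.
\]
The finitely many vectors $\omega_B-w\omega_B$ are nonnegative combinations of simple roots, and $a\lambda_j\ge1$ for $j\notin I$. Hence $U_w\gtrsim1/\varepsilon$ for $w\notin\mathcal S$.

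We first solve the equation $tf'=\mathcal Af$ exactly on $\mathcal S$. Define
\[
f_w(t)=P_I(wx(a))\,\frac{\psi^I(wx(t))}{\psi(wx(t))}\quad(w\in\mathcal S),\qquad f_w=0\quad(w\notin\mathcal S).
\]
Both $\mathcal S$ and $P_I(wx(a))$ are invariant under left multiplication by $W_I$. For $w\in\mathcal S$, equation \eqref{eq:psi} therefore gives
\[
f_w'=\sum_{\alpha\in R_I}q_{w,\alpha}f_{s_\alpha w}-f_w\sum_{\alpha\in R}q_{w,\alpha}.
\]
If $w\in\mathcal S$ and $\alpha\in R\setminus R_I$, then either $\langle\alpha,w\omega_B\rangle=0$, in which case $q_{w,\alpha}=0$, or else $s_\alpha w\notin\mathcal S$. The first sum may thus be extended over $R$, and $tf_w'=(\mathcal Af)_w$ for $w\in\mathcal S$.

Next we claim that for every $w\in\mathcal S$,
\begin{equation}\label{eq:f}
f_w(t)\asymp\frac{P_I(wx(a))}{P_I(wx(t))}\asymp\prod_{\alpha\in R\setminus R_I,\ \langle\alpha,\omega_B\rangle>0}\frac{p_\alpha(a)}{p_\alpha(t)} .
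\end{equation}
The first comparison is \eqref{eq:P}. For the second, descending steps from $\omega_B$ to $w\omega_B$ can only use indices in $I$, so $w\omega_B\in W_I\omega_B$. By the invariance of $P_I$ we may assume that $w\omega_B=\omega_B$. If $\langle\alpha,\omega_B\rangle=0$, then $\langle\alpha,wx(t)\rangle$ is constant on the phase. If $\langle\alpha,\omega_B\rangle>0$, then $w^{-1}\alpha$ is positive and $\langle\alpha,wx(t)\rangle\asymp t$ by \eqref{eq:speed}. This proves \eqref{eq:f}.

Write $h=f_{\id}$. By \eqref{eq:f} we have $f_w\asymp h$ on $\mathcal S$, and hence $|th'|=|(\mathcal Af)_{\id}|\lesssim h$. So there are constants $c_0\le C_0$ such that
\begin{gather*}
f_w\ge c_0h\quad(w\in\mathcal S),\qquad U_w\ge c_0/\varepsilon\quad(w\notin\mathcal S),\\
|(\mathcal Af)_w|\le C_0h\quad(w\in W),\qquad t(\varepsilon h)'\ge-C_0\varepsilon h .
\end{gather*}
Set $A_1=2C_0/c_0$, $A_2=C_0A_1/c_0$, and $\bar u_w=e^{-A_2\varepsilon}(f_w+A_1\varepsilon h)$. Since $t\varepsilon'=-\varepsilon$ and $\mathcal A$ annihilates vectors that are constant in $w$,
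\[
e^{A_2\varepsilon}\big(t\bar u_w'-(\mathcal A\bar u)_w+U_w\bar u_w\big)\ge
\begin{cases}
(c_0A_2-C_0A_1)\,\varepsilon h,&w\in\mathcal S,\\
(c_0A_1-C_0-C_0A_1\varepsilon)\,h,&w\notin\mathcal S.
\end{cases}
\]
The first expression is zero and the second is $C_0(1-A_1\varepsilon)h$. Thus $\bar u$ is a supersolution of \eqref{eq:system} for $t\ge A_1a$.

If $b\le A_1a$, then $h(b)\asymp1$ and \eqref{eq:phase} follows from the monotonicity of $\max_wu_w$. Otherwise $\bar u_w(A_1a)\gtrsim1$ for every $w$. Comparison on $[A_1a,b]$ then gives
\[
u_w(b)\lesssim\bar u_w(b)\max_vu_v(a)\lesssim h(b)\max_vu_v(a),
\]
which is \eqref{eq:phase}.
\end{proof}

\subsection{A Markov chain on the Weyl group}

Let $w(t)$ be the Markov chain that starts at $w(T)=\id$ and runs as $t$ \emph{decreases} from $T$ to $t_0$. At time $t$ it jumps from $w$ to $s_\alpha w$ at rate $q^{I(t)}_{w,\alpha}(t)$, for each $\alpha\in R_{I(t)}$. The set $I(t)$ grows as the chain runs, so almost surely $w(t)\in W_I$ on the closure of any phase with $I(t)=I$. Put
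\[
y(t)=w(t)x(t),\qquad Z=\int_{t_0}^Tw(t)\dot x(t)\,dt .
\]
Given the path, let $Z_0$ have law $m_{y(t_0)}$. Denote the law of $Z+Z_0$ by $\sigma_0$.

\begin{lemma}\label{lem:domination}
We have $\sigma\ge c\,\sigma_0$ as measures, for a constant $c$. Moreover,
\begin{equation}\label{eq:moment}
\int e^{\frac12\langle\lambda,x-z\rangle}\,d\sigma(z)\lesssim1 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:psi}, the functions $\Psi_w(t)=\psi_\zeta(wx(t))$ satisfy
\[
\Psi_w'=\langle\zeta,w\dot x\rangle\Psi_w+\sum_{\alpha\in R}b_{w,\alpha}\Psi_{s_\alpha w}.
\]
The coefficients are bounded on $[t_0,T]$, so iterating Duhamel's formula gives a convergent expansion
\[
\psi_\zeta(x)=\int e^{\langle\zeta,Z\rangle}\,\psi_\zeta(y(t_0))\,dM .
\]
Here $M$ is a finite positive measure on step paths $w:[t_0,T]\to W$ with $w(T)=\id$, read backwards in time. Its density with respect to Lebesgue measure on the jump times is the product of the factors $b_{w,\alpha}(t)$, one for each jump $w\to s_\alpha w$ at a time $t$. By \eqref{eq:laplace} and uniqueness of Laplace transforms,
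\begin{equation}\label{eq:dyson}
m_x=\int\frac{\psi(y(t_0))}{\psi(x)}\ \delta_Z*m_{y(t_0)}\ dM .
\end{equation}

Let $M'$ be the restriction of $M$ to paths in which a jump at time $t$ always uses a root of $R_{I(t)}$. Let $\mathbb P$ be the law of the chain. Within a phase, \eqref{eq:total} shows that the probability of staying at $w$ from time $t'$ down to time $t$ is $\psi^I(wx(t))/\psi^I(wx(t'))$. When these probabilities are multiplied by the jump rates, the factors $\psi^I$ telescope, and
\[
d\mathbb P=\prod_{\text{phases }(a,b)}\frac{\psi^I(y(a))}{\psi^I(y(b))}\ dM'.
\]
Using \eqref{eq:P}, the $W_I$-invariance of $P_I$, and $w(a),w(b)\in W_I$, we find
\[
\frac{\psi(y(t_0))}{\psi(x)}\,dM'=\prod_{\text{phases }(a,b)}\frac{(\psi/\psi^I)(y(a))}{(\psi/\psi^I)(y(b))}\ d\mathbb P\asymp\Pi(\lambda,x)\,d\mathbb P .
\]
Thus \eqref{eq:dyson} implies $m_x\gtrsim\Pi(\lambda,x)\,\sigma_0$.

Along the chain, $\dot x-w(t)\dot x$ is a combination of the $\alpha_j$ with $j\in I(t)$, with bounded coefficients. Also $|x(t_0)-Z_0|\lesssim t_0$, and $t_0\lambda_j\le1$ for every $j$. Hence, almost surely,
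\[
\langle\lambda,x-Z-Z_0\rangle\lesssim1+\sum_j\int_0^\infty\lambda_j\,\mathbf 1_{\{t\lambda_j<1\}}\,dt\le1+r .
\]
It follows that
\[
e^{\langle\lambda,z\rangle}\,dm_x(z)\gtrsim e^{\langle\lambda,x\rangle}\,\Pi(\lambda,x)\,d\sigma_0(z).
\]
Keeping only the term $w=\id$ in \eqref{eq:sigma} and applying Lemma \ref{lem:upper}, we obtain $\sigma\gtrsim\sigma_0$. Taking total masses in the last display also reverses the inequality of Lemma \ref{lem:upper}, so
\begin{equation}\label{eq:size}
F_\lambda(x)\asymp G_0(x)\,e^{\langle\lambda,x\rangle}\,\Pi(\lambda,x).
\end{equation}
Finally, the integral in \eqref{eq:moment} equals $e^{\langle\lambda,x\rangle/2}F_{\lambda/2}(x)/F_\lambda(x)$. This is bounded by \eqref{eq:size} and \eqref{eq:doubling}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:fourier}}

By Lemma \ref{lem:diagonal} we must show that
\[
1-|\hat\sigma(\eta)|\asymp\min\Big\{1,\sum_jd_j^2\eta_j^2\Big\}.
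\]
Let $J_j(t)$ be the connected component of $j$ in $I(t)$, taken to be empty if $j\notin I(t)$. Definition \eqref{eq:d} shows that $d_j\in\{t_1,\dots,t_n\}$ and that
\begin{equation}\label{eq:threshold}
t<d_j\quad\Longleftrightarrow\quad J_j(t)\cap B(t)\ne\emptyset .
\end{equation}

\medskip\noindent\emph{The upper bound.}
For $z$ in the convex hull of $Wx$, write $x-z=\sum_mg_m\alpha_m$, where all $g_m\ge0$. We claim that
\begin{equation}\label{eq:box}
g_j\lesssim d_j\big(1+\langle\lambda,x-z\rangle\big).
\end{equation}
Both sides are affine in $z$, so we may assume $z\in Wx$.

For every $m\notin I(d_j)$ we have $g_m\le d_j\lambda_mg_m\le d_j\langle\lambda,x-z\rangle$. This proves the claim if $j\notin I(d_j)$. Otherwise put $J=J_j(d_j)$. The same bound applies to every $m\notin J$ adjacent to $J$, and $x_m\le d_j$ for $m\in J$ by \eqref{eq:threshold}. Pass from $x$ to $z$ by descending steps. The coordinates $g_m$ start at zero and only increase. A step $s_m$ with $m\in J$ increases $g_m$ by at most a constant times the sum of $x_m$ and the current coordinates adjacent to $m$. As there are at most $|R|$ steps, induction on the steps bounds $\max_{m\in J}g_m$ by a constant times $d_j(1+\langle\lambda,x-z\rangle)$. This proves \eqref{eq:box}.

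Since $\langle\eta,x-z\rangle=\sum_jg_j\eta_j$, the bounds \eqref{eq:box} and \eqref{eq:moment} give
\begin{equation}\label{eq:second}
\int\langle\eta,x-z\rangle^2\,d\sigma(z)\lesssim\sum_jd_j^2\eta_j^2 .
\end{equation}
The upper bound follows, because $1-|\hat\sigma(\eta)|$ is at most $1$ and at most $\int\big(1-\cos\langle\eta,x-z\rangle\big)\,d\sigma(z)$.

\medskip\noindent\emph{The lower bound.}
Fix $j$. It suffices to prove that $1-|\hat\sigma(\eta)|\gtrsim\min\{1,d_j^2\eta_j^2\}$. We do this by finding a jump of the chain in the direction $\alpha_j$ whose time can vary over an interval of length comparable to $d_j$.

First, no jump at a time $t>d_j$ uses a root $\alpha$ with $j\in\supp\alpha$. Indeed, such a root of $R_{I(t)}$ lies in $\Phi_{J_j(t)}$, and so does $w^{-1}\alpha$ for every $w\in W_{I(t)}$. By \eqref{eq:threshold} we then have $\langle\alpha,w\dot x\rangle=0$, so the rate vanishes. Consequently $w=w(d_j)$ lies in the subgroup generated by the $s_m$ with $m\ne j$. We condition on the path on $[d_j,T]$.

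Choose an interval $(a,b)\subset(d_j/2,d_j)$ that lies in a single phase and has $b-a\gtrsim d_j$. Let $I$, $B$ and $J$ be the values of $I(t)$, $B(t)$ and $J_j(t)$ there. Then $w\in W_I$, and $J\cap B\ne\emptyset$ by \eqref{eq:threshold}. Starting from $z^0=w\omega_B$, perform descending steps with indices in $I$ until none is possible. This gives a sequence $z^0,\dots,z^l$, where $l\le|R|$ and $z^l_m\le0$ for all $m\in I$.

One of these steps must be $s_j$. To see this, write $\omega_B-z^l=\sum_{m\in I}g_m\alpha_m$ and put $v=\sum_{m\in J}g_m\alpha_m$. For $m\in J$ we have $v_m=\langle\alpha_m,\omega_B\rangle-z^l_m\ge0$, with strict inequality if $m\in B$. Thus $v$ is a nonzero dominant vector for the irreducible system $\Phi_J$. Such a vector has all its simple-root coefficients positive, so $g_j>0$. On the other hand, $\alpha_j$ does not occur in $\omega_B-z^0$.

Divide $(a,b)$ into $l$ equal intervals. Consider the event that, as time runs from $d_j$ down to $a$, the chain makes exactly the $l$ chosen simple reflections, in order, one in each interval. By Lemma \ref{lem:rates}, each prescribed jump has rate $\gtrsim1/d_j$, while the total jump rate is $\lesssim1/d_j$. On this event the $l$ jump times therefore have joint density $\gtrsim d_j^{-l}$. In other words, their law dominates a constant multiple of the law of $l$ independent uniform times.

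The state at time $a$ does not depend on these times. By the Markov property, neither does the joint law of the remaining path and $Z_0$. The vector $Z$ is an affine function of the jump times, and the coefficient of the $p$th time is $z^p-z^{p-1}$. For a step $s_j$, this coefficient is one of finitely many nonzero multiples of $\alpha_j$.

Averaging over the path on $[d_j,T]$ and using Lemma \ref{lem:domination}, we conclude that $\sigma\ge c\,\sigma_1$ for a constant $c$ and a probability measure $\sigma_1$ of the following kind. It is a mixture of convolutions, and each convolution has as one factor the uniform law on a segment $[0,\theta\alpha_j]$ with $\theta\gtrsim d_j$. That factor has characteristic function of modulus $|\sin u/u|$, where $u=\theta\eta_j/2$. Since $1-|\sin u/u|\gtrsim\min\{1,u^2\}$, we obtain
\[
1-|\hat\sigma(\eta)|\ge c\big(1-|\hat\sigma_1(\eta)|\big)\gtrsim\min\{1,d_j^2\eta_j^2\}.
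\]
This completes the proof of Proposition \ref{prop:fourier}, and with it that of Theorem \ref{thm:main}. \qed

\begin{remark}
The hypothesis $k>0$ cannot be dropped from Theorem \ref{thm:main}. If $k=0$, then $F_\lambda/F_\mu\to1$ along the ray of Example \ref{ex:A2}, whereas $\E$ has a positive limit.

The order of the gap for any $k\ge0$ can nevertheless be derived from the positive case. Let primes refer to the subsystem $\Phi'$ on which $k>0$, and let $x^w$ be the $\Phi'$-dominant representative of $wx$. Then $F_\zeta(x)=|W|^{-1}\sum_wF'_\zeta(x^w)$. Put $\pi_w=F'_\lambda(x^w)/(|W|F_\lambda(x))$; these weights are given up to constants by \eqref{eq:size}. The law of total variance, together with \eqref{eq:hessian} and \eqref{eq:second} for $\Phi'$, yields
\[
\partial_\eta^2\log F_\lambda(x)\asymp\sum_w\pi_w\,Q'_{\lambda,x^w}(\eta)+\sum_{v,w}\pi_v\pi_w\,\langle\eta,x^v-x^w\rangle^2 .
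\]
The gap is then obtained by the same two integrations as in the proof of Theorem \ref{thm:main}.
\end{remark}

\section{Symmetric spaces}\label{sec:sym}

The identifications of special functions used in this section are standard; see \cite{HS} or \cite[\S4]{MN}.

\subsection{Non-compact type}

Let $X$ be of non-compact type, with restricted root system $\Sigma$. Take $V=\mathfrak a$ and $\Phi=2\Sigma$, and let $k_{2\alpha}$ be half the multiplicity of $\alpha\in\Sigma$. Then $\phi_\zeta=F_\zeta$, so Theorem \ref{thm:intro} is a special case of Corollary \ref{cor:powers}.

Helgason and Johnson \cite{HJ} proved that $\phi_\zeta$ is bounded exactly when $\rho\succeq\operatorname{Re}\zeta$. Since $\phi_\rho\equiv1$, the choice $\lambda=\rho$ in \eqref{eq:main2} measures how far the modulus of each bounded spherical function is from $1$.

\begin{corollary}
Uniformly over dominant $\mu,x\in\mathfrak a$ with $\rho\succeq\mu$, and over all $\eta\in\mathfrak a$,
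\[
1-|\phi_{\mu+i\eta}(x)|\asymp\min\big\{1,\ \E(\rho,\mu;x)+Q_{\mu,x}(\eta)\big\}.
\]
\end{corollary}

For related estimates in rank one, see Bray and Pinsky \cite{BP}.

\subsection{Euclidean type}

The generalized Bessel functions are the limits $\lim_{s\to0^+}F_{\zeta/s}(sx)$. For the multiplicities just described, they are the spherical functions of the Euclidean symmetric space associated with $X$.

\begin{corollary}
Theorem \ref{thm:main} and Corollary \ref{cor:powers} hold for generalized Bessel functions, with the same constants.
\end{corollary}

\begin{proof}
All the right-hand sides are unchanged when $(\lambda,\mu,\eta,x)$ is replaced by $(\lambda/s,\mu/s,\eta/s,sx)$. Let $s\to0^+$.
\end{proof}

\subsection{Compact type and orthogonal polynomials}

If $\lambda$ is a dominant integral weight, then $F_{\lambda+\rho}$ is the Heckman--Opdam polynomial of highest weight $\lambda$, normalized to equal $1$ at the origin. These polynomials include the analytic continuations of the spherical functions on symmetric spaces of compact type. By Theorem \ref{thm:main}, the logarithm of the ratio of two of them, with $\lambda\succeq\mu$, is comparable to $\E(\lambda+\rho,\mu+\rho;x)$.

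In type $A$ this brings us back to the inequality of \cite{CGS,Sra}. Let $\Omega_\lambda$ be the Jack polynomial $P^{(1/k)}_\lambda$ in $N$ variables, divided by its value at $(1,\dots,1)$. For $k=1$ it equals $S_\lambda$.

\begin{corollary}
For each $N\ge2$ and $k>0$ there are $c,C>0$ with the following property. If $\lambda$ and $\mu$ are partitions of the same integer with at most $N$ parts, and $\lambda$ majorizes $\mu$, then on $(0,\infty)^N$
\[
\left(\frac{S_\lambda}{S_\mu}\right)^{c}\le\frac{\Omega_\lambda}{\Omega_\mu}\le\left(\frac{S_\lambda}{S_\mu}\right)^{C}.
\]
\end{corollary}

\begin{proof}
Both ratios are symmetric and homogeneous of degree zero. We may therefore evaluate them at $e^x$, where $x$ is a dominant vector in the sum-zero hyperplane $V\subset\mathbb R^N$. Identify partitions with their projections to $V$, and let $\varrho$ be half the sum of the positive roots of $A_{N-1}$. Then $\Omega_\lambda(e^x)=F_{\lambda+k\varrho}(x)$.

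The quantities $\nu_j$, $\nu_\gamma$ and $\nu^{(j)}_\gamma$ that enter $E_j(\nu,x)$ are linear forms in $\nu$, nonnegative on the dominant chamber. For dominant $\nu$, each of them takes comparable values at $\nu+k\varrho$ and at $\nu+\varrho$. Hence
\[
\E(\lambda+k\varrho,\mu+k\varrho;x)\asymp\E(\lambda+\varrho,\mu+\varrho;x).
\]
Now apply \eqref{eq:main1} with multiplicities $k$ and $1$.
\end{proof}

\begin{remark}
The constants in the last corollary do not depend on the degree of the polynomials. Our proof does not give their best values, and it leaves open whether they can be chosen independently of $N$.
\end{remark}

\end{document}
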